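\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,%
    nofootinbib]{revtex4}
\usepackage{times,mathptmx,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}} \newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}} \newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tA}{\widetilde{A}} \newcommand{\tB}{\widetilde{B}}
\newcommand{\tvA}{\widetilde{\mathbf{A}}}
\newcommand{\vX}{\mathbf{X}} \newcommand{\vY}{\mathbf{Y}}
\newcommand{\vt}{\mathbf{t}} \newcommand{\vx}{\mathbf{x}}
\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\lem}[1]{Lemma~\ref{#1}}

\begin{document}
\title{A short proof of the tracial quantum central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg showed that in a tracial state, a self-adjoint non-commutative
polynomial in normalized sums of i.i.d.\ quantum random variables converges in
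distribution to the same polynomial in classical Gaussian variables.  We give
an elementary proof of less than a page.  It approximates a resolvent by a
polynomial and bounds the error by joint moments.  The trace property is needed
only to make the covariance matrix symmetric.
\end{abstract}
\maketitle

\section{Introduction}

If classical random vectors converge in distribution, then so does every
polynomial in their coordinates.  In quantum probability this inference is not
available, since non-commuting observables have no joint distribution.  A
self-adjoint polynomial in such observables still has a distribution of its
own, and Kuperberg \cite{Kuperberg:tracial} found its central limit when the
state is tracial.  In this paper we give a simpler proof of his theorem.

Let $\cM$ be a von Neumann algebra with a normal state $\rho$, and let
$\rho_N = \rho^{\otimes N}$ be the product state on $\cM^{\otimes N}$.  The
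normalized sum of $N$ independent copies of $A \in \cM$ is
$$\tA = \frac{1}{\sqrt{N}} \sum_{k=1}^N
    I^{\otimes (k-1)} \otimes A \otimes I^{\otimes (N-k)}.$$
Let $\cP = \C\langle x_1,\ldots,x_a \rangle$ be the $*$-algebra of
non-commutative polynomials, with $x_j^* = x_j$.  We write $\cL[\,\cdot\,]$ for
the distribution of a classical or quantum random variable.

\begin{theorem} \label{th:main}
Let $A_1,\ldots,A_a \in \cM$ be self-adjoint, with $\rho(A_j) = 0$.  Assume
that $\rho$ is tracial, or merely that
$$\rho(A_jA_k) = \rho(A_kA_j) \quad \text{for all } j,k.$$
Let $(X_1,\ldots,X_a)$ be a centered real Gaussian vector with
$E[X_jX_k] = \rho(A_jA_k)$.  Then for every $p = p^* \in \cP$,
$$\cL[p(\tA_1,\ldots,\tA_a)] \longrightarrow \cL[p(X_1,\ldots,X_a)]$$
weakly as $N \to \infty$.
\end{theorem}

Here \emph{tracial} means that $\rho(AB) = \rho(BA)$ throughout $\cM$.  The
\emph{distribution} of a self-adjoint $P \in \cM^{\otimes N}$ is the
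probability measure on $\R$ such that $\int f\,d\cL[P] = \rho_N(f(P))$ for all
continuous $f$.  The matrix $\rho(A_jA_k)$ is always Hermitian and positive
semi-definite.  When it is symmetric it is therefore real, so the Gaussian
vector exists.  We allow the matrix to be singular.

The tracial case of \thm{th:main} is the main theorem of
\cite{Kuperberg:tracial}.  The version with symmetric covariance is
Conjecture~2 of \cite{Kuperberg:words}.  We state that version because it takes
no extra work; our claim of novelty concerns only the proof.

\subsection{Some previous results}

Kuperberg's proof starts with a central limit theorem for ordered products
$f_1(\tA_1) \cdots f_a(\tA_a)$.  He then uses the Poincar\'e-Birkhoff-Witt
theorem to write $p$ as a combination of powers of Lie elements, and compares
$e^{itp}$ with a product of exponentials.  This requires an integral formula
for $e^Ae^B - e^{A+B}$, an estimate for commutators of powers, and a further
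argument for the non-linear Lie terms.  We use none of these steps.

For general states, Giri and von Waldenfels \cite{GW} proved that joint moments
converge, and Goderis, Verbeure, and Vets \cite{GVV} did the same for
characteristic functions.  Jak\v{s}i\'c, Pautrat, and Pillet
\cite{JPP:clt,JPP:levy} passed from exponentials to more general bounded
functions of the individual $\tA_j$ by a non-commutative L\'evy-Cram\'er
theorem.  Our \lem{l:moments} is the symmetric case of the Giri-von Waldenfels
theorem (see also \cite[Th.~3]{Kuperberg:words}), which we reprove by the usual
generating function calculation.  Kuperberg pointed out that $p(X_1,\ldots,X_a)$
is in general not determined by its moments, but he suggested that an analytic
theory of non-commutative moments might still yield his theorem
\cite[\S4]{Kuperberg:tracial}.  We carry out that suggestion.

The closest work in method is by Michoel and Nachtergaele \cite{MN}, who treat
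polynomials in the fluctuations of spins in a coherent state.  They realize all
of the operators on one Fock space and use the fact that convergence on a core
implies strong resolvent convergence \cite[Th.~VIII.25]{RS1}.  Our resolvent
estimate is adapted from the textbook proof of that fact, and it is also akin
to M.~Riesz's density criterion in the moment problem (see \cite{Berg:survey}).
\lem{l:dense} is the standard argument for the completeness of the Hermite
polynomials.  Thus the ingredients are classical.  What we have not seen
elsewhere is that they combine to prove \thm{th:main}, with joint moments
taking the place of a common Hilbert space.

\section{Outline of the proof}

Write $\tvA = (\tA_1,\ldots,\tA_a)$ and $\vX = (X_1,\ldots,X_a)$, and let
$\gamma$ be the distribution of $\vX$ on $\R^a$.  The substitutions
$q \mapsto q(\tvA)$ and $q \mapsto q(\vX)$ are unital $*$-homomorphisms on
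$\cP$.  In particular $p(\tvA)$ is self-adjoint and $p$ is real on $\R^a$.  We
use the bilinear notation $\vt \cdot \vx = \sum_k t_kx_k$.

We will test convergence on the resolvent $(p-z)^{-1}$, for non-real $z$.  If
we replace it by a polynomial $q$, the error is controlled by the residual
$$r = 1 - (p-z)q.$$
The residual is itself a polynomial, so its mean square converges to the
Gaussian value (\lem{l:moments}).  It only remains to choose $q$ to make the
Gaussian value small, and that is a commutative problem (\lem{l:dense}).

The one limit theorem that we quote is the classical Stieltjes continuity
theorem \cite[Th.~2.4.4]{AGZ}: If $\mu_N$ and $\mu$ are probability measures on
$\R$ and
$$\int \frac{d\mu_N(s)}{s-z} \longrightarrow \int \frac{d\mu(s)}{s-z}$$
for every $z \in \C \setminus \R$, then $\mu_N \to \mu$ weakly.

\section{The proof}

\begin{lemma} \label{l:moments}
For every $q \in \cP$, $\;\rho_N(q(\tvA)) \to E[q(\vX)]$.
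\end{lemma}

\begin{proof}
By linearity we may take $q = x_{j_1} \cdots x_{j_m}$.  Put $B_k = A_{j_k}$ and
$Y_k = X_{j_k}$, and define an entire function on $\C^m$ by
$$F(\vt) = \rho(e^{t_1B_1} \cdots e^{t_mB_m}).$$
Since $\rho(B_k) = 0$ and $\rho(B_kB_l) = E[Y_kY_l]$, its expansion at $0$ is
$$F(\vt) = 1 + \tfrac12 E[(\vt \cdot \vY)^2] + O(|\vt|^3).$$
Since $e^{t\tB} = (e^{tB/\sqrt{N}})^{\otimes N}$, it follows that
\begin{multline*}
\rho_N(e^{t_1\tB_1} \cdots e^{t_m\tB_m}) = F(\vt/\sqrt{N})^N \\
    \longrightarrow e^{E[(\vt \cdot \vY)^2]/2} = E[e^{\vt \cdot \vY}]
\end{multline*}
uniformly on bounded subsets of $\C^m$.  By Cauchy's formula the Taylor
coefficients converge too.  The coefficient of $t_1 \cdots t_m$ is
$\rho_N(q(\tvA))$ on the left and $E[q(\vX)]$ on the right.
\end{proof}

\begin{lemma} \label{l:dense}
If $h \in \cP$ has no zero on $\R^a$, then the functions $hq$ with $q \in \cP$
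are dense in $L^2(\gamma)$.
\end{lemma}

\begin{proof}
Let $f \in L^2(\gamma)$ be orthogonal to this subspace.  For $\vt \in \R^a$,
$$\int e^{i\vt \cdot \vx}\, h \bar{f} \,d\gamma
    = \sum_{n=0}^\infty \frac{i^n}{n!}
    \int (\vt \cdot \vx)^n\, h \bar{f} \,d\gamma = 0.$$
We may integrate term by term because the partial sums are dominated by the
product of $e^{|\vt \cdot \vx|}|h|$ and $|f|$, both of which lie in
$L^2(\gamma)$.  Thus the finite complex measure $h\bar{f}\,d\gamma$ has Fourier
transform zero, so it is zero.  Since $h$ never vanishes, $f = 0$ in
$L^2(\gamma)$.
\end{proof}

\begin{proof}[Proof of \thm{th:main}]
Fix $z \in \C \setminus \R$, let $c = 1/|\mathrm{Im}\,z|$, and put
$$G_N = (p(\tvA) - z)^{-1}, \qquad G = (p(\vX) - z)^{-1}.$$
Because $p$ is self-adjoint, $\|G_N\| \le c$ and $|G| \le c$.  Take any
$q \in \cP$ and let $r = 1 - (p-z)q \in \cP$.  Then
$$G_N - q(\tvA) = G_N\, r(\tvA), \qquad G - q(\vX) = G\, r(\vX).$$
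The Cauchy-Schwarz inequality
$|\rho_N(ST)|^2 \le \rho_N(SS^*)\,\rho_N(T^*T)$ and its classical counterpart
give
\begin{align}
|\rho_N(G_N) - \rho_N(q(\tvA))|
    &\le c\, \rho_N\bigl((r^*r)(\tvA)\bigr)^{1/2}, \label{e:quantum} \\
|E[G] - E[q(\vX)]|
    &\le c\, E\bigl[(r^*r)(\vX)\bigr]^{1/2}. \label{e:classical}
\end{align}
Applying \lem{l:moments} to the two polynomials $q$ and $r^*r$, we obtain
$$\limsup_{N \to \infty} |\rho_N(G_N) - E[G]|
    \le 2c\, \|1 - (p-z)q\|_{L^2(\gamma)}.$$
The left side does not depend on $q$.  By \lem{l:dense} with $h = p-z$, the
infimum of the right side over $q$ is $0$.  Hence $\rho_N(G_N) \to E[G]$ for
every non-real $z$, and the Stieltjes continuity theorem gives
$\cL[p(\tvA)] \to \cL[p(\vX)]$.
\end{proof}

\section{Not the proof}

We close with three variations that run into trouble.  Each shows what one
feature of the argument is for.

One cannot restrict $q$ to be a polynomial in $p$.  If such $q$ made the
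residual arbitrarily small for each non-real $z$, then \eqref{e:classical}
would show that $\cL[p(\vX)]$ is determined by its moments.  This is already
false for the cube of one Gaussian variable \cite{Berg:cube}.  By letting $q$
depend on $x_1,\ldots,x_a$ separately, we use the mixed moments of $p$ with
these variables.  \lem{l:dense} then needs only the thin tails of $\vX$, and
the thick tails of $p(\vX)$ do no harm.

It is also harder to work with $e^{itp}$ than with $(p-z)^{-1}$.  Duhamel's
formula places an error term between two unitaries, and
\cite{Kuperberg:tracial} needs the trace to remove the one on the right.  In
\eqref{e:quantum} the only non-polynomial factor, $G_N$, stands at one end of
the product, where Cauchy-Schwarz removes it in any state.

Finally, the argument does not settle the case of a non-symmetric covariance
matrix.  The joint moments still converge, now to those of a quasi-free state
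\cite{GW}, and \eqref{e:quantum} still holds.  But \lem{l:dense} for
$h = p \pm i$ says that the limit of $p$ is essentially self-adjoint on
polynomial vectors, and this can fail when the limiting variables do not
commute.  A standard example is $P^2 - Q^4$ for a canonical pair $P$ and $Q$
\cite[Appendix to \S X.1]{RS2}.

\end{document}
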